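# Large sets of designs at a nearly linear threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovett, Rao and Vardy proved that a finite set $B$, equipped with a symmetric $d$-dimensional space of test functions, can be partitioned into $l$ designs if the divisibility condition holds and $|B|\gtrsim l^7d^6c_3^3$, up to logarithms. Here $c_3$ bounds the length of a spanning set of linear relations. We prove that $|B|\gtrsim l\,d\,c_3$ suffices, up to logarithms, and that this is best possible. The parts may have different prescribed sizes, and the hypothesis on relations can be replaced by a lower bound on dimensions of representations. We give applications to combinatorial designs, subspace designs, orthogonal arrays and $t$-wise uniform permutations.

## 1. Introduction

### 1.1 Setting

Let $B$ be a finite set and $V\subseteq\mathbb Q^B$ a subspace of dimension $d$. A nonempty set $T\subseteq B$ is a *design* if every $f\in V$ has the same average on $T$ as on $B$. An integer $N$ is *admissible* if some $z\in\mathbb Z^B$ satisfies
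$$\sum_b z_bf(b)=\frac N{|B|}\sum_b f(b)\qquad\text{for all }f\in V.$$
The size of a design is admissible, and the admissible integers form a subgroup of $\mathbb Z$.

Fix integers $c_2,c_3\ge1$. A *relation* is an integer vector in $V^\perp$. It is *short* if its $\ell_1$-norm is at most $c_3$. The hypotheses of Kuperberg, Lovett and Peled [KLP] and of Lovett, Rao and Vardy [LRV] are the following.

- **(A1)** $V$ contains the constant functions.
- **(A2)** $V$ is invariant under a transitive group $G$ of permutations of $B$.
- **(A3)** $V$ is spanned by integer-valued functions of absolute value at most $c_2$.
- **(A4)** The short relations span $V^\perp$.

Throughout, $L=\log_2(2dc_2c_3)$, $\log$ is the natural logarithm, and $C$ denotes a sufficiently large absolute constant.

### 1.2 Previous results

Assume (A1)–(A4). By [KLP], a design of admissible size $N$ exists if
$$\min(N,|B|-N)\ge C\,c_2c_3^2d^6\log^6(2c_3d).\tag{1}$$
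The main theorem of [LRV] partitions $B$ into $l$ designs of equal size, a *large set*, if $|B|/l$ is admissible and
$$|B|\ge C\,l^7d^6c_3^3\log^3(dc_2c_3l).\tag{2}$$
To my knowledge these are the best known bounds in this generality. Note that (2) forces every part to have size at least $|B|^{6/7}$.

More is known in special cases. For fixed $k$ and $t$ and $n>n_0(k,t)$, Keevash [K] proved that the divisibility conditions suffice for a large set of $t$-$(n,k,\lambda)$ designs, for every $\lambda$. This supersedes the application in [LRV] to fixed $k>12t$, but not the general theorem.

Nontrivial subspace designs exist for all $t$ by Fazeli, Lovett and Vardy [FLV]. Keevash, Sah and Sawhney [KSS] proved that divisibility suffices for a single subspace design when $q,k,t,\lambda$ are fixed and $n$ is large. They left open the analogues of the partition results of [K]. See [BKKL] for explicit large sets of subspace designs with $t=2$.

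### 1.3 New results

**Theorem 1.** *There is an absolute constant $C$ with the following property. Assume (A1)–(A3) and*

- **(A4′)** *if $V'\subseteq\mathbb Q^B$ is a $G$-invariant subspace that contains $V$, is orthogonal to all short relations, and has dimension at most $CdL^2$, then $V'=V$.*

*Let $N_1,\dots,N_l$ be admissible integers with sum $|B|$ such that*
$$N_j\ge C\,d\,c_3\,L^2\log^4(2dL)\qquad\text{for all }j.\tag{3}$$
*Then $B$ can be partitioned into designs of sizes $N_1,\dots,N_l$.*

Clearly (A4) implies (A4′). The right side of (3) is $O(d^2c_3L^3)$, so Theorem 1 contains both existence results (1) and (2), up to the value of $C$. It is also $O(dc_3L^6)$. Thus a large set exists as soon as $|B|/l$ is admissible and
$$|B|\ge C\,l\,d\,c_3\,L^6 .$$
The required size of a part depends on neither $l$ nor $|B|$.

Hypothesis (A4′) also holds, **with $c_3=1$**, if every nonzero invariant subspace of $V^\perp$ has dimension greater than $CdL^2$. This is because $V'=V\oplus(V'\cap V^\perp)$. In that case no short relations need to be found.

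Up to the logarithmic factors, the bound is optimal in $l$, $d$ and $c_3$ simultaneously.

**Theorem 2.** *Let $r\ge1$, let $q\ge 2$ with $q\equiv2\pmod3$, and let $l$ be a positive multiple of $6$. There is an example satisfying (A1)–(A4) with $d=3r$, $c_2=q$ and $c_3=2q+2$, in which $|B|\ge l\,d\,c_3/18$ and $|B|/l$ is admissible, but no design has size $|B|/l$.*

For the first two applications, let $1\le t<k<n-t$. A $t$-$(n,k,\lambda)$ design is a set of $k$-subsets of $[n]$ that covers every $t$-subset exactly $\lambda$ times. Call the index $\lambda$ *divisible* if $\binom{k-i}{t-i}$ divides $\lambda\binom{n-i}{t-i}$ for all $0\le i\le t$. For subspace designs, replace subsets by subspaces of $\mathbb F_q^n$ and binomial coefficients by Gaussian coefficients $\binom{\cdot}{\cdot}_q$.

**Corollary 3.** *Let $\lambda_1,\dots,\lambda_l$ be divisible with sum $\binom{n-t}{k-t}$. The $k$-subsets of $[n]$ can be partitioned into $t$-designs with these indices if*
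$$\lambda_j\ge C\,2^t\binom kt(t\log n)^6\qquad\text{for all }j.$$
*If $n\ge Ct^3\log^2n$, the factor $2^t$ can be omitted. In particular, for every $k$, the divisibility conditions suffice for a large set of $l$ designs once $n\ge C\,l\,t^7\log^6n$.*

**Corollary 4.** *Let $q$ be a prime power with $q^{n-2t-1}\ge C(tn\log q)^2$. Let $\lambda_1,\dots,\lambda_l$ be divisible with sum $\binom{n-t}{k-t}_q$. The $k$-subspaces of $\mathbb F_q^n$ can be partitioned into subspace $t$-designs with these indices if*
$$\lambda_j\ge C\binom kt_q(tn\log q)^6\qquad\text{for all }j.$$
*In particular, the divisibility conditions suffice for a large set of $l$ subspace designs once $q^{n-2t-1}\ge C\,l\,(tn\log q)^6$. For fixed $t$ and $l$, this covers all but finitely many triples $(q,n,k)$.*

**Corollary 5.** *Let $n,q\ge2$ and $1\le t\le n$ be integers.*

*(a) Put $d=\sum_{i\le t}\binom ni(q-1)^i$. Then $[q]^n$ can be partitioned into orthogonal arrays of strength $t$ with any sizes that sum to $q^n$, are multiples of $q^t$, and are at least $C2^td\log^6(2d)$.*

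*(b) The group $S_n$ can be partitioned into $t$-wise uniform families with any sizes that sum to $n!$, are multiples of $n!/(n-t)!$, and are at least $Ct^8n^{2t}\log^6n$.*

For a single array or family, [KLP] obtains sizes $(cqn/t)^{ct}$ and $(cn)^{ct}$ with an unspecified constant $c$. Our results do not recover the counting formulas of [KLP], or Keevash's theorem for very small $\lambda$.

### 1.4 Method

The proofs in [KLP] and [LRV] rest on a local central limit theorem. Ours has three different steps.

1. The relation lattice of a random set of $O(dL^2)$ points has small covering radius (Section 3). This uses the canonical filtration of a lattice, due to Stuhler and Grayson [Gr], and self-correction in the spirit of [BLR] and of the local correction in [KLP].
2. The subset sums of about $c_3$ such sets, up to logarithms, contain all lattice points in a translate of a zonotope (Section 4). We adapt the sumset growth argument used for additive bases of finite groups in [LMP] and [HQ]. Here the group in which growth takes place changes at every step.
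3. This absorbing property lets us split a design into two designs while leaving most of the random sets intact, so that we can recurse (Section 5).

## 2. Notation and tools

Sections 2–5 assume the hypotheses of Theorem 1. Expectations over elements of $B$ are uniform. We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the operator norm, and $\preceq$ for the semidefinite order.

Let $V_{\mathbb R}$ be the real span of $V$. Choose a basis $f_1,\dots,f_d$ of it with $\mathbb E_bf_i(b)f_j(b)=\delta_{ij}$, and put $\phi(b)=(f_i(b))_i\in\mathbb R^d$. Since $G$ acts transitively on $B$ and orthogonally on $V_{\mathbb R}$,
$$\mathbb E_b\,\phi(b)\phi(b)^{\mathsf T}=I,\qquad|\phi(b)|^2=d\quad\text{for all }b.\tag{4}$$
The vectors $\phi(b)$ generate a lattice $\mathcal L$ of rank $d$, because $V$ is rational.

Put $\bar\phi=\mathbb E_b\phi(b)$ and $\phi(T)=\sum_{b\in T}\phi(b)$. Then $N$ is admissible if and only if $N\bar\phi\in\mathcal L$. By (A1), $T$ is a design of size $N\geq 1$ if and only if $\phi(T)=N\bar\phi$.

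For a sequence $X=(x_1,\dots,x_n)$ in $B$, define
$$\phi_X:\mathbb R^n\to\mathbb R^d,\quad \phi_Xz=\sum_iz_i\phi(x_i),\qquad\Lambda_X=\mathbb Z^n\cap\ker\phi_X .$$
The lattice $\Lambda_X$ spans $\ker\phi_X$, and $\Lambda_{gX}=\Lambda_X$ for $g\in G$. We use the same notation for subsets $S\subseteq B$, and put
$$\Sigma_S=\phi_S\{0,1\}^S,\qquad Z_S=\phi_S[-1,1]^S .$$

**Parameters.** Put
$$u=\lceil C_0dL^2\rceil,\qquad s=2u .$$
Since $\log s=O(L+\log C_0)$, the ratio $s/(dL\log s)$ exceeds any prescribed absolute constant once the absolute constant $C_0$ is large. We fix $C_0$ in this way and refer to this as *the choice of $s$*. Implied constants do not depend on $C_0$ until (11). Taking $C$ large in terms of $C_0$, we have $|B|\ge s$, and (A4′) applies to spaces of dimension at most $u$.

Besides standard scalar concentration inequalities, symmetrization and the contraction principle [LT], we use four published results.

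**(T1) Reverse Minkowski theorem** [RS]. If every sublattice of a rank-$n$ lattice $\Lambda$ has determinant at least $1$, then $\sum_{y\in\Lambda}e^{-\pi t^2|y|^2}\le3/2$ for $t=10(\log n+2)$.

**(T2) Plünnecke–Ruzsa inequality** (see [Pe]). If $F,H$ are finite nonempty subsets of an abelian group and $|F+H|\le\alpha|F|$, then the $\nu$-fold sumset of $H$ has size at most $\alpha^\nu|F|$.

**(T3) Rounding** (Banaszczyk [Ba], combined with [LSV]). Let $v_1,\dots,v_n\in\mathbb R^s$ have norm at most $\rho$, and let $y\in[0,1]^n$. Then some $\eta\in\{0,1\}^n$ satisfies $\|\sum_i(y_i-\eta_i)v_i\|_\infty=O(\rho\sqrt{\log s})$.

**(T4) Matrix Bernstein inequality** (a special case of [Tr]). Let $w_i$ be independent random vectors in $\mathbb R^n$ with $|w_i|^2\le\rho$ and $\sum_i\mathbb Ew_iw_i^{\mathsf T}\preceq I$. Then for $x>0$,
$$\Pr\Big[\Big\|\sum_i(w_iw_i^{\mathsf T}-\mathbb Ew_iw_i^{\mathsf T})\Big\|\ge x\Big]\le2n\exp\Big(-\frac{x^2}{2\rho(1+x)}\Big).$$

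## 3. Relations in a random sample

### 3.1 Dense and sparse lattices

The determinant of a lattice is its covolume in its span, with $\det\{0\}=1$. A sublattice $\Gamma\subseteq\Lambda$ is *primitive* if $\Gamma=\Lambda\cap\operatorname{span}\Gamma$. In that case $\Lambda/\Gamma$ denotes the projection of $\Lambda$ orthogonally to $\Gamma$. It is a lattice of determinant $\det\Lambda/\det\Gamma$.

Call $\Lambda$ *$\sigma$-dense* if $\det(\Lambda/\Gamma)\le\sigma^{\operatorname{rk}(\Lambda/\Gamma)}$ for every primitive $\Gamma$. Call it *$\sigma$-sparse* if $\det\Gamma>\sigma^{\operatorname{rk}\Gamma}$ for every nonzero sublattice $\Gamma$. In particular, nonzero vectors of a $\sigma$-sparse lattice have norm greater than $\sigma$.

**Lemma 6.**

*(a) Let $\Lambda$ be $\sigma$-dense and $Q$ be $\sigma'$-sparse. If a linear map $M$ satisfies $M\Lambda\subseteq Q$ and $\|M\|\sigma\le\sigma'$, then $M\Lambda=0$.*

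*(b) Every lattice $\Lambda\subseteq\mathbb Z^n$ has a primitive $\sigma$-dense sublattice $\Lambda^{(\sigma)}$ with $\sigma$-sparse quotient. It contains every $\sigma$-dense sublattice of $\Lambda$, and so is unique.*

*Proof.* (a) The sublattice $\Gamma=\Lambda\cap\ker M$ is primitive. Let $k=\operatorname{rk}(\Lambda/\Gamma)$. Then $M\Lambda=M(\Lambda/\Gamma)$ is a sublattice of $Q$ of rank $k$ and determinant at most $(\|M\|\sigma)^k$. Hence $k=0$.

(b) Among the sublattices minimizing $\sigma^{-\operatorname{rk}\Gamma}\det\Gamma$, choose one of largest rank. The minimum exists because squared determinants are positive integers. The chosen lattice is primitive, since otherwise saturating it would lower its determinant. Comparison with its sublattices shows that it is $\sigma$-dense. Comparison with the sublattices of $\Lambda$ properly containing it shows that the quotient is $\sigma$-sparse. The last assertion follows by applying (a) to the projection onto this quotient. ∎

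### 3.2 Capturing a point

For a sequence $X$ of length $n$, let $\pi_X$ be the orthogonal projection of $\mathbb R^n$ with kernel $\operatorname{span}\Lambda_X^{(4)}$. Say that $X$ *captures* $b\in B$ if there is $z\in\mathbb Z^n$ with
$$\phi_Xz=\phi(b),\qquad|\pi_Xz|\le1 .$$
Let $z(X,b)$ be the first such $z$ in a fixed enumeration of $\mathbb Z^n$, or $0$ if there is none. Then $z(gX,gb)=z(X,b)$ for $g\in G$. By Lemma 6(b), if a subsequence of $X$ captures $b$, then so does $X$.

**Lemma 7.** *For each $b\in B$, a sequence of $u$ independent uniform elements captures $b$ with probability at least $1-u^{-6}$.*

*Proof.* For $X$ of length $n$ and a sublattice $\Gamma\subseteq\Lambda_X$, define
$$h_X(\Gamma)=\log_2\det\Gamma+n-\operatorname{rk}\Gamma,\qquad h(X)=\min_\Gamma h_X(\Gamma).$$
The empty sequence has $h=0$.

The space $V_X=\{(f(x_i))_i:f\in V\}$ has dimension at most $d$. The lattices $\Lambda_X=\mathbb Z^n\cap V_X^\perp$ and $\mathbb Z^n\cap V_X$ have the same determinant. So (A3) and Hadamard's inequality give, for $n\geq 1$,
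$$h(X)\le h_X(\Lambda_X)\le d\log_2(2c_2\sqrt n).\tag{5}$$

Let $X'=(X,b)$. We claim that $h(X')\ge h(X)$, and that $X$ captures $b$ whenever $h(X')<h(X)+\frac12$.

Let $\Gamma$ attain $h(X')$. Let $\Gamma_0\subseteq\Lambda_X$ consist of its vectors with last coordinate zero. If $\Gamma=\Gamma_0$, then $h(X')=h_X(\Gamma_0)+1\geq h(X)+1$. Otherwise $\Gamma=\Gamma_0+\mathbb Z(z,-a)$ for some integer $a\ge1$, and
$$h(X')=h_X(\Gamma_0)+\tfrac12\log_2\big(a^2+\operatorname{dist}(z,\operatorname{span}\Gamma_0)^2\big)\ge h(X).$$
If $h(X')<h(X)+\frac12$, this forces
$$a=1,\qquad\operatorname{dist}(z,\operatorname{span}\Gamma_0)<1,\qquad h_X(\Gamma_0)<h(X)+\tfrac12 .$$
For a primitive $\Gamma_1\subseteq\Gamma_0$ of corank $k\ge1$, we then have
$$\log_2\det(\Gamma_0/\Gamma_1)=h_X(\Gamma_0)-h_X(\Gamma_1)+k\le k+\tfrac12\le2k .$$
So $\Gamma_0$ is $4$-dense and lies in $\Lambda_X^{(4)}$. Thus $z$ witnesses that $X$ captures $b$, which proves the claim.

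Let $p_j$ be the probability that $j$ independent uniform elements fail to capture $b$. It is nonincreasing in $j$, and by transitivity it does not depend on $b$. Reveal $m=\lceil40dL\rceil$ random elements one at a time. The claim and (5) give
$$\tfrac12mp_m\le\tfrac12\sum_{j=0}^{m-1}p_j\le d\log_2(2c_2\sqrt m)\le m/4 .$$
Hence $p_m\le\frac12$. Considering disjoint subsequences of length $m$, we get $p_u\le2^{-\lfloor u/m\rfloor}\le u^{-6}$ by the choice of $s$. ∎

### 3.3 The whole relation lattice is dense

Put $\tau=\lceil100\log s\rceil$ and $\sigma=8\tau c_3$. The next proof is the only place where (A4′) is used.

**Proposition 8.** *With probability at least $1-1/u$, a uniformly random $s$-subset $S\subseteq B$ satisfies $\phi_S\mathbb Z^S=\mathcal L$, and $\Lambda_S$ is $\sigma$-dense.*

*Proof.* Let $X,Y,W$ be independent sequences, each consisting of $u$ independent uniform elements. Form $S$ from the entries of $X$ and $Y$ by adding uniformly random new elements until $|S|=s$. Then $S$ is a uniform $s$-subset. Sums over sequences below count multiplicity.

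*Step 1: a likely event.* Put $v_b=\pi_Xz(X,b)$, so that $|v_b|\le1$. Let $\mathcal E$ be the event that

- (i) no element occurs more than $\tau$ times in $(X,Y)$;
- (ii) $X$ captures every entry of $Y$ and of $W$;
- (iii) $\sum_{b\in W}v_bv_b^{\mathsf T}\preceq3\tau\big(I+\sum_{b\in Y}v_bv_b^{\mathsf T}\big)$.

Condition (i) fails with probability at most $\binom s{\tau+1}|B|^{-\tau}\le s/(\tau+1)!$. By Lemma 7, (ii) fails with probability at most $2u^{-5}$.

For (iii), condition on $X$ and set $\Theta=\tau I+u\,\mathbb E_bv_bv_b^{\mathsf T}$. Apply (T4) to the vectors $\Theta^{-1/2}v_b$, with $\rho=1/\tau$ and $x=\frac12$. Except with probability $4ue^{-\tau/12}$, both $\tau I+\sum_Yv_bv_b^{\mathsf T}$ and $\tau I+\sum_Wv_bv_b^{\mathsf T}$ lie between $\frac12\Theta$ and $\frac32\Theta$. This implies (iii).

Altogether $\Pr[\mathcal E]\ge1-u^{-4}$. By Markov's inequality, with probability at least $1-1/u$ the pair $(X,Y)$ satisfies $\Pr_W[\mathcal E]\ge1-u^{-3}$. Fix such a pair and any $S$ containing its entries. From now on only $W$ is random.

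*Step 2: small lifts.* Let $\pi$ be the orthogonal projection of $\mathbb R^S$ with kernel $\operatorname{span}\Lambda_S^{(\sigma)}$. It has a rational matrix, and $Q=\pi\Lambda_S$ is $\sigma$-sparse.

A *lift* of $b\in B$ is a vector $\pi z$ with $z\in\mathbb Z^S$ and $\phi_Sz=\phi(b)$. If an integer combination of vectors $\phi(b)$ vanishes, then the same combination of lifts lies in $Q$. In particular, two lifts of $b$ differ by an element of $Q$. So $b$ has at most one lift of norm at most $2\tau$. Denote it by $\psi(b)$ when it exists. For $b\in S$ we have $\psi(b)=\pi e_b$.

Define $J:\mathbb R^u\to\mathbb R^S$ by $Je_i=\pi e_{x_i}$. Then $J\Lambda_X\subseteq Q$, and $\|J\|\le\sqrt\tau$ by (i). By Lemma 6(a), $J$ vanishes on $\Lambda_X^{(4)}$. So if $X$ captures $b$, the lift $Jz(X,b)=Jv_b$ has norm at most $\sqrt\tau$. Hence $\psi(b)=Jv_b$ for such $b$.

*Step 3: every point has a small lift.* Suppose $W=(w_1,\dots,w_u)$ satisfies $\mathcal E$, and define $Me_i=\psi(w_i)=Jv_{w_i}$. By (iii), (ii) and (i),
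$$MM^{\mathsf T}\preceq3\tau\sum_{b\in(X,Y)}\psi(b)\psi(b)^{\mathsf T}\preceq3\tau^2\sum_{b\in S}(\pi e_b)(\pi e_b)^{\mathsf T}=3\tau^2\pi .$$
Thus $\|M\|\le2\tau$. Since $M\Lambda_W\subseteq Q$, Lemma 6(a) shows that $M$ vanishes on $\Lambda_W^{(4)}$. If $W$ also captures $b$, then $Mz(W,b)=M\pi_Wz(W,b)$ is a lift of $b$ of norm at most $2\tau$.

For each $b$, both requirements on $W$ hold with probability at least $1-2u^{-3}$. Therefore $\psi(b)$ exists for **every** $b\in B$, and in particular $\phi_S\mathbb Z^S=\mathcal L$. Moreover, each coordinate function $f$ of $\psi$ satisfies
$$\Pr_W\Big[f(b)=\sum_{i=1}^uz(W,b)_i\,f(w_i)\Big]\ge1-2u^{-3}\qquad\text{for every }b\in B.\tag{6}$$
Finally, if $\gamma$ is a short relation, then $\sum_b\gamma_b\psi(b)$ lies in $Q$ and has norm at most $2\tau c_3<\sigma$. So it is zero.

*Step 4: the coordinates of $\psi$ lie in $V$.* Let $\mathcal F$ be the set of all $f\in\mathbb Q^B$ that satisfy (6) and are orthogonal to every short relation. It contains $V$ by Lemma 7, and it contains the coordinates of $\psi$ by Step 3. It is $G$-invariant because $z(gW,gb)=z(W,b)$.

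Suppose $g_0,\dots,g_u\in\mathcal F$ are linearly independent. Choose $b_0,\dots,b_u$ so that the matrix $(g_i(b_j))$ is nonsingular. Since $2(u+1)^2u^{-3}<1$, a single $W$ satisfies the identity in (6) for all pairs $(g_i,b_j)$. Then the matrix has rank at most $u$, a contradiction.

Thus $\operatorname{span}\mathcal F$ has dimension at most $u$, and (A4′) shows that it equals $V$. For $z\in\Lambda_S$ it follows that $\pi z=\sum_{b\in S}z_b\psi(b)=0$. Hence $\Lambda_S=\Lambda_S^{(\sigma)}$. ∎

### 3.4 Batches

Put
$$\rho=10(\log s+2)\sigma,\qquad R=2\rho\sqrt{\log s}=O(c_3\log^{5/2}s).$$
An $s$-subset $S\subseteq B$ is a *batch* if it has the following three properties.

- **(B1)** $\phi_S\mathbb Z^S=\mathcal L$, and every point of $\ker\phi_S$ is within $\ell_\infty$-distance $R$ of $\Lambda_S$.
- **(B2)** $\frac s2I\preceq\phi_S\phi_S^{\mathsf T}\preceq\frac{3s}2I$.
- **(B3)** $\frac s2\mathbb E|f|\le\sum_{b\in S}|f(b)|\le\frac{3s}2\mathbb E|f|$ for all $f\in V_{\mathbb R}$.

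The support function of $Z_S$ is $\theta\mapsto\sum_{b\in S}|\langle\theta,\phi(b)\rangle|$. So (B3) gives
$$Z_{S'}\subseteq3Z_S\qquad\text{for any two batches }S,S'.\tag{7}$$

**Proposition 9.** *The set $B$ contains at least $|B|/(4s)$ disjoint batches.*

*Proof.* By considering $\lfloor|B|/s\rfloor$ random disjoint $s$-subsets, it suffices to show that a uniform $s$-subset $S$ is a batch with probability at least $\frac12$.

*Property (B1).* Suppose $S$ satisfies the conclusion of Proposition 8. The primitive sublattices of the dual lattice $\Lambda_S^*$ are the duals of the quotients of $\Lambda_S$. So (T1) applies to $\sigma\Lambda_S^*$ and gives $\sum_{y\in\Lambda_S^*}e^{-\pi\rho^2|y|^2}\le\frac32$.

Let $g$ be a Gaussian vector in $E=\ker\phi_S$ with density proportional to $e^{-\pi|x|^2/\rho^2}$. By Poisson summation, its image in the torus $E/\Lambda_S$ has density at most $\frac32$ with respect to Haar probability measure. Also $\Pr[\|g\|_\infty>R/2]\le2s^{1-\pi}<\frac14$. Hence the image of $E\cap[-R/2,R/2]^S$ has measure greater than $\frac12$. Its sumset with itself is therefore the whole torus, which proves (B1).

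*Properties (B2) and (B3).* Consider
$$\Delta_2=\Big\|\frac1s\sum_{b\in S}\phi(b)\phi(b)^{\mathsf T}-I\Big\|,\qquad\Delta_1=\sup_{f\in V_{\mathbb R},\ \mathbb E|f|\le1}\Big|\frac1s\sum_{b\in S}|f(b)|-\mathbb E|f|\Big| .$$
Both are convex functions of the indicator vector of $S$. In the coupling from Proposition 8, this vector is, by symmetry, the conditional expectation given $S$ of the multiplicity vector of $(X,Y)$. By Jensen's inequality, it suffices to bound $\mathbb E\Delta_1$ and $\mathbb E\Delta_2$ with $S$ replaced by independent uniform elements $b_1,\dots,b_s$.

Integrating (T4) for the vectors $\phi(b_i)/\sqrt s$ gives $\mathbb E\Delta_2=O\big(\sqrt{(d\log s)/s}\big)$.

For $\Delta_1$ we follow the approach of Talagrand [Ta]. Symmetrization and contraction give
$$\mathbb E\Delta_1\le\frac4s\,\mathbb E\sup_f\Big|\sum_i\epsilon_if(b_i)\Big|,$$
where the $\epsilon_i$ are independent random signs. Put $\kappa(a,b)=\langle\phi(a),\phi(b)\rangle$. By (4),
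$$|\kappa(a,b)|\le d,\qquad\mathbb E_b\kappa(a,b)^2=d,\qquad f(b)=\mathbb E_af(a)\kappa(a,b).$$
So $\mathbb E|f|\le1$ implies $\|f\|_\infty\le d$. Let $p=\log s$, with conjugate exponent $p'$. Then $(\mathbb E|f|^{p'})^{1/p'}\le d^{1/p}\le e$. By Hölder's inequality and the moment form of Bernstein's inequality,
$$\mathbb E\Delta_1\le\frac{4e}s\Big(\mathbb E_a\,\mathbb E\Big|\sum_i\epsilon_i\kappa(a,b_i)\Big|^p\Big)^{1/p}=O\Big(\frac{\sqrt{psd}+pd}s\Big).$$

By the choice of $s$, both expectations are at most $\frac1{20}$. So (B2) and (B3) each fail with probability at most $\frac1{10}$, while (B1) fails with probability at most $1/u$. ∎

## 4. An absorber

Let $S$ be a batch, $A\subseteq\mathcal L$ a finite set, and $x\in\mathbb R^d$. Choose $y$ uniformly in the torus $\phi_S^{-1}(x)/\Lambda_S$, and define
$$\delta_S(A,x)=\Pr\big[\phi_S\lfloor y\rfloor\in A\big],\qquad\delta_S^*(A)=\sup_x\delta_S(A,x).$$
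The floor is taken coordinatewise, and $\phi_S\lfloor y\rfloor$ depends only on $y$ modulo $\Lambda_S$. We think of $\delta_S(A,x)$ as the density of $A$ near $x$.

Since $\phi_S\mathbb Z^S=\mathcal L$,
$$\delta_S(A+a,x+a)=\delta_S(A,x)\qquad\text{for }a\in\mathcal L.\tag{8}$$
If $w\in[0,1]^S$, then $\lfloor y+w\rfloor-\lfloor y\rfloor\in\{0,1\}^S$. Therefore
$$\delta_S(A+\Sigma_S,\,x+\phi_Sw)\ge\delta_S(A,x)\qquad\text{for }w\in[0,1]^S.\tag{9}$$
When $w$ is away from the boundary of the cube, the density grows. Put $\nu=\lceil8R\rceil$.

**Lemma 10.** *For $w\in[\frac14,\frac34]^S$ we have $\delta_S(A+\Sigma_S,\,x+\phi_Sw)\ge\delta_S(A,x)^{1-1/\nu}$.*

*Proof.* Let $\mathbb T=\ker\phi_S/\Lambda_S$, and let $H\subseteq\mathbb T$ be the image of $\ker\phi_S\cap[-\frac14,\frac14]^S$. Fix $y_0$ with $\phi_Sy_0=x$, and put
$$F=\{y\in\mathbb T:\phi_S\lfloor y_0+y\rfloor\in A\},\qquad F'=\{y\in\mathbb T:\phi_S\lfloor y_0+w+y\rfloor\in A+\Sigma_S\}.$$
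The measures of $F$ and $F'$ are the two densities in the statement. As in (9), $F+H\subseteq F'$. Both sets are images of finite unions of bounded convex sets, so they are Jordan measurable.

For a large integer $q$, consider the finite subgroup $\mathbb T_q=q^{-1}\Lambda_S/\Lambda_S$. Let $F_q,F_q',H_q$ be the intersections of our sets with it. By (B1), every element of $\mathbb T_q$ has a representative $y$ with $\|y\|_\infty\le R$. Round the points $jy/\nu$, for $0<j<\nu$, to $q^{-1}\Lambda_S$ with $\ell_\infty$-error at most $\frac1{16}$. This writes $y$ as a sum of $\nu$ elements of $q^{-1}\Lambda_S$, each of $\ell_\infty$-norm at most $\frac14$.

So the $\nu$-fold sumset of $H_q$ is $\mathbb T_q$. By (T2),
$$|F_q'|\ge|F_q+H_q|\ge|F_q|^{1-1/\nu}|\mathbb T_q|^{1/\nu}.$$
Divide by $|\mathbb T_q|$ and let $q\to\infty$. ∎

Each batch can be used only once, so we must transfer density from one batch to the next. Put $\varepsilon=2se^{-s/(48d)}$. Since $c_3\le2^L$, the choice of $s$ ensures $\varepsilon\nu\le\frac1{100}$.

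**Lemma 11.** *For any batches $S,S'$ we have $\delta_{S'}^*(A+\Sigma_S)\ge(1-\varepsilon)\,\delta_S^*(A)^{1-1/\nu}$.*

*Proof.* Let $\xi$ and $\xi'$ be uniform in $[0,1)^S$ and $[0,1)^{S'}$.

The function $x\mapsto\delta_S(\{0\},x)$ is proportional to the volume of the slice $[0,1)^S\cap\phi_S^{-1}(x)$. So it is proportional to a density $p_S$ of $\phi_S\xi$. Its translates by $\mathcal L$ sum to $1$, so its integral is $\det\mathcal L$. Thus, for any finite $A'\subseteq\mathcal L$,
$$\delta_S(A',x)=\det\mathcal L\,\sum_{a\in A'}p_S(x-a),$$
and likewise for $S'$. Since convolution is commutative, for every $x'$ we obtain
$$\mathbb E\,\delta_S(A',x'-\phi_{S'}\xi')=\mathbb E\,\delta_{S'}(A',x'-\phi_S\xi)\le\delta_{S'}^*(A').\tag{10}$$

Let $M=\phi_S^{\mathsf T}(\phi_S\phi_S^{\mathsf T})^{-1}$, a right inverse of $\phi_S$. By (B2) and (4), each row of $M\phi_{S'}$ has squared norm at most $\frac{3s}2\cdot\frac4{s^2}\cdot d=6d/s$. By Hoeffding's inequality, with probability at least $1-\varepsilon$,
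$$\|M\phi_{S'}(\tfrac12\mathbf 1-\xi')\|_\infty\le\tfrac14 .$$

Given $x$, put $x'=x+\frac12\phi(S)+\frac12\phi(S')$. On the event above, $x'-\phi_{S'}\xi'\in x+\phi_S[\frac14,\frac34]^S$. Take $A'=A+\Sigma_S$. By Lemma 10, the left side of (10) is at least $(1-\varepsilon)\delta_S(A,x)^{1-1/\nu}$. Now take the supremum over $x$. ∎

Put $k=\lceil2\nu\log s\rceil$ and $K=2k+1=O(c_3\log^{7/2}s)$.

**Proposition 12.** *Let $U$ be a union of $K$ disjoint batches, and let $S$ be one of them. There is $x_U\in2Z_U$ such that*
$$\mathcal L\cap(x_U+\tfrac12Z_S)\subseteq\Sigma_U .$$

*Proof.* Let $S_1,\dots,S_k$ be half of the other batches, and set $S_{k+1}=S$. Put $A_0=\{0\}$ and
$$A_j=A_{j-1}+\Sigma_{S_j},\qquad\beta_j=-\log\delta_{S_{j+1}}^*(A_j).$$

The probability measure $\delta_{S_1}(\cdot,0)$ is supported on $\mathcal L\cap\phi_{S_1}[-1,0]^{S_1}$. In the coordinates given by an integer basis from (A3), this set consists of integer points in a box of side $sc_2$. So it has at most $(sc_2+1)^d$ points. By (8) and the choice of $s$,
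$$\beta_0\le d\log(sc_2+1)\le s .$$
Lemma 11 gives $\beta_j\le(1-1/\nu)\beta_{j-1}+2\varepsilon$. Hence $\beta_k\le se^{-k/\nu}+2\varepsilon\nu<\log2$.

So $A=A_k$ satisfies $\delta_S(A,x)>\frac12$ for some $x$. The same argument applies to the set $A'$ of subset sums of the remaining $k$ batches. Taking complements of subsets shows that $-A'$ is a translate of $A'$ by a lattice vector. Thus $\delta_S(-A',x')>\frac12$ for some $x'$.

Positivity of these densities implies $x\in A+\phi_S[0,1]^S$ and $x'\in-A'+\phi_S[0,1]^S$. Therefore
$$x_U:=x-x'+\tfrac12\phi(S)\in2Z_U .$$
Let $a\in\mathcal L\cap(x_U+\frac12Z_S)$. Then $a+x'=x+\phi_Sw$ for some $w\in[0,1]^S$. By (9) and (8), both $A+\Sigma_S$ and $a-A'$ have measure greater than $\frac12$ under $\delta_S(\cdot,a+x')$. So they intersect, and $a\in A+A'+\Sigma_S=\Sigma_U$. ∎

## 5. Proof of Theorem 1

**Lemma 13.** *Let $T$ be a design containing $n\ge10^5K$ disjoint batches. Let $p_1,p_2\in[\frac15,\frac45]$ have sum $1$, and suppose $p_1|T|$ is an admissible integer. Then $T$ can be partitioned into designs $T_1,T_2$ with $|T_i|=p_i|T|$, such that $T_i$ contains at least $p_in-200\sqrt{Kn}$ disjoint batches.*

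*Proof.* Write $p=p_1$ and $D=\sqrt{Kn}$, so that $K\le D$. Let $U$ be the union of $K$ of the batches, with $S$ and $x_U$ as in Proposition 12. Let $P$ be the union of $\lceil180D\rceil$ further batches. This uses at most $182D\le n$ batches. Let $S_1,\dots,S_{n'}$ be the remaining ones, and let $F$ be the set of elements of $T$ in none of the $n$ batches.

*Distributing whole batches.* By (7), $\phi(S_i)=\phi_Sz_i$ with $\|z_i\|_\infty\le3$. Choose $\eta_i\in\{0,1\}$ independently with mean $p$. By Hoeffding's inequality, with probability at least $1-2(s+1)e^{-2K}>0$,
$$\Big\|\sum_i(p-\eta_i)z_i\Big\|_\infty\le3D,\qquad\Big|\sum_i(p-\eta_i)\Big|\le D .$$
Fix such a choice, and let $T'$ be the union of the $S_i$ with $\eta_i=1$.

*Correcting the error fractionally.* By (7), $p\phi(U)-x_U\in3Z_U\subseteq9KZ_S$, and $Z_P\supseteq60DZ_S$. Hence
$$\zeta:=p\phi(U)-x_U+\sum_i(p-\eta_i)\phi(S_i)\in12DZ_S\subseteq\tfrac15Z_P .$$
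Since $p\in[\frac15,\frac45]$, there is $y\in[0,1]^P$ with $\phi_Py=p\phi(P)+\zeta$. Extend $y$ to $F$ by the constant value $p$. Then
$$p\phi(T)=x_U+\phi(T')+\phi_{P\cup F}\,y .$$

*Rounding.* Let $M=\phi_S^{\mathsf T}(\phi_S\phi_S^{\mathsf T})^{-1}$. By (B2) and (4), $|M\phi(b)|^2\le2d/s$ for every $b\in B$. By (T3) and the choice of $s$, there is $T''\subseteq P\cup F$ with
$$\|M(\phi_{P\cup F}\,y-\phi(T''))\|_\infty\le\tfrac12 .$$
Consequently
$$p\phi(T)-\phi(T')-\phi(T'')\in x_U+\tfrac12Z_S .$$

*Absorbing.* The left side lies in $\mathcal L$, because $p\phi(T)=p|T|\bar\phi$ and $p|T|$ is admissible. By Proposition 12, it equals $\phi(T''')$ for some $T'''\subseteq U$. So $T_1=T'\cup T''\cup T'''$ is a design of size $p|T|$, and $T_2=T\setminus T_1$ is a design too. Each $T_i$ contains at least $p_in'-D\ge p_in-183D$ of the batches $S_1,\dots,S_{n'}$. ∎

**Proof of Theorem 1.** With $C_0$ fixed, we have $\log s=O(\log(2dL))$. Thus
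$$N_0:=10^{10}Ks=O\big(dc_3L^2\log^{7/2}(2dL)\big),\tag{11}$$
and (3) gives $N_j\ge N_0$ for all $j$.

Let $N_*$ be the least admissible integer that is at least $N_0$. By division with remainder, each $N_j$ is a sum of admissible integers in $[N_*,2N_*)$. A disjoint union of designs is a design, so we may assume that every $N_j$ lies in $[N_*,2N_*)$.

For a design $T$, put $\theta=|T|/s$. Call $T$ *rich* if it contains at least
$$\theta\Big(\frac14-10^4\sqrt{K/\theta}\Big)$$
disjoint batches. By Proposition 9, $B$ is rich. We prove by induction on $m$ that a rich design whose size is a sum of $m$ admissible integers in $[N_*,2N_*)$ can be partitioned into designs of those sizes. The case $m=1$ is trivial.

For $m\ge2$, divide the integers into groups of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. The ratio of the two group sums lies between $\frac14$ and $4$. So these sums are $p_1|T|$ and $p_2|T|$ with $p_i\in[\frac15,\frac45]$, and both are admissible.

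Let $n\le\theta$ be the number of batches in a family witnessing richness. Since $\theta\ge10^{10}K$, we have $n\ge0.15\,\theta\ge10^5K$. Apply Lemma 13 and put $\theta_i=p_i\theta$. The number $n_i$ of disjoint batches in $T_i$ satisfies
$$\frac{n_i}{\theta_i}\ge\frac n\theta-1000\sqrt{K/\theta}\ge\frac14-11000\sqrt{p_i}\,\sqrt{K/\theta_i}\ge\frac14-10^4\sqrt{K/\theta_i},$$
because $\sqrt{p_i}<0.9$. So $T_1$ and $T_2$ are rich, and the induction hypothesis applies to both. ∎

## 6. Proof of Theorem 2

Let $\Omega$ consist of the six permutations of the vector $(0,1,q)$. Put $m=l(q-1)/6$ and $B=[r]\times\Omega\times[m]$. Let $V$ be spanned by the $3r$ independent functions
$$(i,\omega,a)\mapsto1_{i=i_0}\,\omega_j\qquad(i_0\in[r],\ j\in[3]).$$
Then (A1)–(A3) hold with $G=S_r\times S_3\times S_m$ and $c_2=q$.

We check (A4). Two elements that differ only in the last coordinate give a relation of norm $2$. So it suffices to consider the relations among the six vectors of $\Omega$. As an $S_3$-module, their span is the sum of the sign representation and the two-dimensional irreducible representation. It is therefore generated by the sign relation, of norm $6$, together with any relation not proportional to it. One such relation is
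$$(0,q,1)-(q,0,1)=q\big[(0,1,q)-(1,0,q)\big],$$
of norm $2q+2$. Thus (A4) holds with $c_3=2q+2$.

Differences such as $(1,0,q)-(0,1,q)$ generate all integer vectors with coordinate sum zero. So the mean $\frac{q+1}3(1,1,1)$, an integer vector, is an integer combination of elements of $\Omega$. It follows that every multiple of $r$ is admissible. In particular $|B|/l=r(q-1)$ is admissible, and it is at least $dc_3/18$.

A design of this size would contain, for each $i\in[r]$, exactly $q-1$ vectors of $\Omega$, counted with multiplicity, whose three coordinate sums are equal. Write the $j$th sum as $\alpha_j+q\beta_j$, where $\alpha_j$ and $\beta_j$ count the entries equal to $1$ and to $q$. Since $0\le\alpha_j<q$, the three $\beta_j$ are equal. Their sum is $q-1$, which is not divisible by $3$. This is a contradiction. ∎

## 7. Proofs of the corollaries

In every case $V$ is spanned by indicator functions, so $c_2=1$, and (A1) and (A2) are immediate. We use Theorem 1 with the threshold $Cdc_3L^6$.

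### Combinatorial and subspace designs

Let $B$ be the set of $k$-subsets or of $k$-subspaces. Let $V$ be spanned by the functions $b\mapsto1_{a\subseteq b}$, where $a$ has size or dimension $t$. We use two classical facts, in which $q=1$ denotes the case of sets.

First, $d=\binom nt_q$. Under $S_n$, respectively $GL_n(\mathbb F_q)$, the irreducible constituents of $V^\perp$ have dimensions
$$m_j=\binom nj_q-\binom n{j-1}_q,\qquad t<j\le\min(k,n-k).$$
They are eigenspaces of the Johnson or Grassmann scheme [De].

Second, the size $N=\lambda\binom nt_q/\binom kt_q$ is admissible whenever $\lambda$ is divisible. Indeed, designs with repeated blocks exist for all sufficiently large divisible indices, by [GJ, Wi] for sets and [RCS] for subspaces. The difference of two such designs gives the required integer vector.

**Proof of Corollary 3.** By [GJ], $V^\perp$ is spanned by relations of $\ell_1$-norm $2^{t+1}$. So (A4) holds with $c_3=2^{t+1}$, and $L=O(t\log n)$. This gives the first statement.

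Now let $n\ge Ct^3\log^2n$, so in particular $n\ge100t$. We have $m_j=\binom nj\frac{n-2j+1}{n-j+1}$. For $j\le n/3$, the fraction is at least $\frac12$. For $n/3<j\le n/2$, it is at least $1/n$, while
$$\binom nj\ge2^{\lfloor n/3\rfloor-t-1}\binom n{t+1}\ge n\binom n{t+1}.$$
In both cases $m_j\ge\frac12\binom n{t+1}\ge nd/(8t)$. So (A4′) holds with $c_3=1$, which gives the second statement. The last statement follows from $|B|/l\ge\binom n{t+1}/l\ge nd/(4tl)$. ∎

**Proof of Corollary 4.** Take $c_3=1$, so that $L=O(tn\log q)$. For $1\le j\le n/2$,
$$\binom nj_q\Big/\binom n{j-1}_q=\frac{q^{n-j+1}-1}{q^j-1}\ge q^{n-2j+1}\ge2 .$$
Hence $m_j\ge\frac12q^{n-2t-1}d$ for all relevant $j$, and (A4′) holds. Theorem 1 gives the first statement. The second follows from $|B|\ge q^{n-2t-1}d$. Since $n\ge2t+2$, for fixed $t$ and $l$ its hypothesis fails for only finitely many pairs $(q,n)$. ∎

### Orthogonal arrays and permutations

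Suppose $V$ has an integer-valued basis whose evaluation matrix at some $d$ points is unitriangular. Then the evaluation vectors generate $\mathbb Z^d$. So $N$ is admissible as soon as $N$ times the mean of each basis function is an integer. The two bases below follow [KLP].

**Proof of Corollary 5(a).** Identify the alphabet with $\mathbb Z_q$, and let $V$ be spanned by the functions of at most $t$ coordinates. Its designs are the orthogonal arrays of strength $t$.

A basis consists of the indicators of $x_I=v$, where $|I|\le t$ and $v$ has no zero entry. It is unitriangular on the words of weight at most $t$, and its means are $q^{-|I|}$. So multiples of $q^t$ are admissible.

By inclusion–exclusion, a function lies in $V$ if and only if all its mixed differences in $t+1$ distinct coordinates vanish. Thus (A4) holds with $c_3=2^{t+1}\le2d$, and $L=O(\log 2d)$. Apply Theorem 1. ∎

**Proof of Corollary 5(b).** We may assume $t\le n-2$, since otherwise the required size exceeds $n!$. Let $V$ be spanned by the indicators that prescribe a permutation at $t$ positions. Its designs are the $t$-wise uniform families, and $d\le n^{2t}/t!$.

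The space $V$ is the sum of the isotypic components of $\mathbb Q[S_n]$ indexed by partitions with first row at least $n-t$ [EFP]. By the Robinson–Schensted correspondence, $d$ is the number of permutations $\omega$ with an increasing subsequence of length $n-t$. For each such $\omega$, fix one such subsequence and take the indicator of agreeing with $\omega$ at the other $t$ positions. Then $\omega$ is lexicographically first in the support of this indicator. So these indicators form a unitriangular basis, and multiples of $n!/(n-t)!$ are admissible.

By Young's rule, the signed sum over a Young subgroup $S_\mu$ generates the two-sided ideal consisting of the components whose conjugate partition dominates $\mu$. A partition dominates some $\mu$ with exactly $n-t-1$ parts if and only if it has at most $n-t-1$ parts. So the two-sided translates of the signed sums for these $\mu$ span exactly $V^\perp$. Their $\ell_1$-norms are $\prod_i\mu_i!\le(t+2)!$, because $\sum_i(\mu_i-1)=t+1$.

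Thus (A4) holds with $c_3=(t+2)!$. We have $dc_3=O(t^2n^{2t})$ and $L=O(t\log n)$, and Theorem 1 applies. ∎
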